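\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=3cm, bottom=2.5cm, left=3cm, right=3cm, headsep=14pt]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\delE}{\mathit{\Delta}E}
\newcommand{\baru}{\bar{u}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[A short proof of the Cahn-Hilliard energy barrier]
{A short proof of the sharp energy barrier in the $d$-dimensional Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

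\begin{abstract}
We consider the Cahn-Hilliard energy on a large flat torus with mean value slightly above $-1$. Gelantalis and Westdickenberg determined the leading order of the energy barrier around the uniform state in the critical and off-critical regimes. We give a short proof that covers both regimes at once. The main point is to measure the size of a droplet by the squared $L^2$ distance to the uniform state. The three terms of the nucleation energy then come from the Sobolev inequality, the mean constraint, and the Cauchy-Schwarz inequality. The same estimates also give the $\Gamma$-limit of the rescaled energy gap.
\end{abstract}
\maketitle

\section{Introduction}
We give a short proof of the theorem of Gelantalis and Westdickenberg \cite{GW} on the energy needed to leave a metastable uniform state in the Cahn-Hilliard model. The question goes back to Cahn and Hilliard's study of nucleation \cite{CH}. It matters for the dynamics because, under small noise, this energy determines the exponential order of the waiting time for nucleation \cite{FW}.

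The problem itself is static. The Cahn-Hilliard equation conserves the mean of the order parameter $u$ and is a gradient flow of
\begin{align*}
E(u):=\int_\Omega\frac12|\nabla u|^2+G(u)\,dx,\qquad G(u):=\frac14(1-u^2)^2,
\end{align*}
and the barrier is a mountain pass value of $E$ among functions of given mean.

\subsection{The energy barrier}
Let $d\geq2$ and let $\Omega$ be the flat $d$-dimensional torus of side $L$. For $\phi\in(0,1)$, the uniform state is $\baru:=-1+\phi$, and
\begin{align*}
X_\phi:=\Big\{u\in H^1\cap L^4(\Omega)\colon \int_\Omega (u-\baru)\,dx=0\Big\}.
\end{align*}
We let $(\phi,L)$ run through an arbitrary sequence such that
\begin{align}\label{lim}
\phi\to0\qquad\text{and}\qquad \phi L^{d/(d+1)}\to\xi\in(0,\infty].
\end{align}
Finite $\xi$ is the \emph{critical regime}, and $\xi=\infty$ is the \emph{off-critical regime} $L^{-d/(d+1)}\ll\phi\ll1$. Negative powers of $\xi=\infty$ are read as zero.

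\begin{definition}
Let $\A$ be the set of $\gamma\in C([0,1];X_\phi)$ with $\gamma(0)=\baru$ and $E(\gamma(1))<E(\baru)$. We call $E(u)-E(\baru)$ the energy gap of $u$, and we call
\begin{align*}
\delE:=\inf_{\gamma\in\A}\max_{t\in[0,1]}\big(E(\gamma(t))-E(\baru)\big)
\end{align*}
the energy barrier.
\end{definition}

\subsection{Heuristics and connections with previous results}\label{ss:lit}
Write $\sigma_d$ for the area of the unit sphere in $\R^d$, and set
\begin{align*}
c_0:=\frac{2\sqrt2}{3},\qquad S_d:=\sigma_d^{1/d}d^{(d-1)/d}.
\end{align*}
These are the surface tension and the isoperimetric constant. Following Biskup, Chayes, and Koteck\'y \cite{BCK}, consider a ball of volume $v$ on which $u=1$. Its boundary costs $c_0S_dv^{(d-1)/d}$. The mean constraint lowers the background by about $2v/L^d$, so the bulk energy drops from about $L^d\phi^2$ to about $L^d(\phi-2v/L^d)^2$. For $v=\phi^{-d}\nu$, one therefore expects an energy gap of $\phi^{-d+1}f_\xi(\nu)$, where
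\begin{align}\label{f}
f_\xi(\nu):=c_0S_d\,\nu^{(d-1)/d}-4\nu+4\xi^{-(d+1)}\nu^2.
\end{align}

We record the facts about $f_\xi$ that we need. The quotient $f_\xi(\nu)/\nu$ is convex on $(0,\infty)$ and tends to $+\infty$ at zero. By the weighted arithmetic-geometric mean inequality (as in \cite{CCELM}), its infimum is $4(\xi_d/\xi-1)$, where
\begin{align*}
\xi_d:=(d+1)\Big(\frac{c_0^d\,\sigma_d}{4^d\,d}\Big)^{1/(d+1)}.
\end{align*}
For $\xi>\xi_d$ we can thus fix $\nu_1>0$ with $f_\xi(\nu_1)<0$. Let $\nu_\xi\in(0,\nu_1)$ be the first positive zero of $f_\xi$. Then $f_\xi>0$ on $(0,\nu_\xi)$ and, by the convexity just noted, $f_\xi\leq0$ on $[\nu_\xi,\nu_1]$. Hence there is $\nu_*\in(0,\nu_\xi)$ with
\begin{align}\label{Cxi}
C_\xi:=\max_{[0,\nu_\xi]}f_\xi=f_\xi(\nu_*)=\max_{[0,\nu_1]}f_\xi.
\end{align}
For $\xi=\infty$, the maximum is attained at the volume of the ball of radius $c_0(d-1)/4$, and
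\begin{align}\label{Cstar}
C_\infty=C_*:=\frac{\sigma_dc_0^d}{d}\Big(\frac{d-1}{4}\Big)^{d-1}.
\end{align}

For global minimizers in the critical regime, this picture was justified by Bellettini, Gelli, Luckhaus, and Novaga \cite{BGLN} and by Carlen, Carvalho, Esposito, Lebowitz, and Marra \cite{CCELM}. For the barrier, Otto and Reznikoff found the off-critical scaling $\phi^{-d+1}$ (see the account in \cite{GW}), and the sharp constants are due to \cite{GW}.

The lower bound in \cite{GW} measures a droplet by the volume of the set where $u$ is near or above $1$. It uses a partition of unity at scale $\phi^{1/3}$, a truncation that preserves the mean, a priori bounds on superlevel sets, and the solution of the isoperimetric problem on the torus for small volumes. A second argument recovers the quadratic term of \eqref{f} in the critical regime. The upper bound joins two paths and expands the energy of a truncated profile.

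We instead measure a droplet by a multiple of $\int(u-\baru)^2$. In this variable the linear term of \eqref{f} is exact, and the quadratic term takes one application of the Cauchy-Schwarz inequality. This removes the steps just listed from the lower bound. The only geometric input is the Euclidean isoperimetric inequality, in its Sobolev form. For the upper bound we keep the droplets of \cite{BCK,CCELM,GW}, but we do not truncate the profile and we start the radius at $-\infty$. One formula then gives the whole path.

\subsubsection{Additional literature}
Several of our ingredients are known. Up to scaling, the identity \eqref{gap} is the completion of the square in \cite[subsection 3.2 of the arXiv version]{CCELM}, where it serves to bound the maximum of a minimizer from below. The treatment of the gradient term and the recovery sequence are those of Modica, Mortola, and Sternberg \cite{MM,M,S}. Combining their lower bound with the sharp Sobolev inequality is classical; see for instance the introduction of \cite{MR}. Isoperimetric inequalities on the torus with a defect linear in the volume, as in lemma \ref{l:sob}, appear in \cite{GWW}, where the method is attributed to \cite{CCELM}. The later studies \cite{GWW,GSWW} of the energy landscape retain the volume functional of \cite{GW}.

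\subsection{Results}
The main result of \cite{GW} is the following.

\begin{thm}[Energy barrier]\label{t:main}
Let $d\geq2$ and assume \eqref{lim} with $\xi\in(\xi_d,\infty]$. Then for small $\phi$ the uniform state does not minimize $E$ on $X_\phi$, and
\begin{align*}
\delE=C_\xi\,\phi^{-d+1}+o(\phi^{-d+1}).
\end{align*}
In the off-critical regime the constant is $C_*$ from \eqref{Cstar}.
\end{thm}

Theorem \ref{t:main} is the combination of propositions \ref{p:low} and \ref{p:up}.

\begin{rmrk}[The potential]
The theorem is stated in \cite{GW} for the quartic potential, as it is here. Our proof uses the algebraic form of $G$, and we make no claim about other double wells.
\end{rmrk}

Our estimates also give the $\Gamma$-limit found in \cite{GW}. It is not used in the proof of theorem \ref{t:main}, and it does not assume periodicity.

\begin{thm}[$\Gamma$-limit]\label{t:gamma}
Let $1<p<\infty$, assume \eqref{lim} with $\xi<\infty$, and let $\Omega_{\phi,L}:=[-\phi L/2,\phi L/2]^d$. If $u\in H^1\cap L^4(\Omega_{\phi,L})$ has mean $\baru$ on this cube and equals $-1$ outside it, set
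\begin{align*}
\E_{\phi L}(u):=\int_{\Omega_{\phi,L}}\frac\phi2|\nabla u|^2+\frac1\phi\big(G(u)-G(\baru)\big)\,dx.
\end{align*}
If $u=-1+2\chi_C$ for a set $C\subset\R^d$ of finite measure and perimeter, set
\begin{align*}
\E_0^\xi(u):=c_0\Per(C)-4|C|+4\xi^{-(d+1)}|C|^2.
\end{align*}
Extend both functionals by $+\infty$ to $-1+L^p(\R^d)$. Then $\E_{\phi L}$ $\Gamma$-converges to $\E_0^\xi$ with respect to the $L^p(\R^d)$ distance.
\end{thm}

\subsection{Notation and organization}
\begin{notation}
We write $t_\pm:=\max\{\pm t,0\}$. The measure and the characteristic function of a set $A$ are $|A|$ and $\chi_A$. The ball $B_r:=\{|x|<r\}$ is empty for $r\leq0$. The symbols $o(\cdot)$ and $O(\cdot)$ and the words ``for small $\phi$'' refer to the sequence \eqref{lim}.
\end{notation}

Section \ref{s:low} rewrites the energy gap and bounds the barrier from below. Section \ref{s:up} constructs a matching path. Section \ref{s:gamma} deduces theorem \ref{t:gamma}.

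\section{Lower bound}\label{s:low}
We first change variables so that the uniform state becomes $0$ and its mirror image $-\baru$ becomes $1$. Set
\begin{align*}
m:=1-\phi,\qquad \eps:=\frac{1-m^2}{2m^2},\qquad \ell:=m\eps L,\qquad b:=\frac{1}{\eps\ell^d}.
\end{align*}
By \eqref{lim},
\begin{align}\label{par}
\eps/\phi\to1,\qquad b\to\xi^{-(d+1)},\qquad \ell=(b\eps)^{-1/d}\to\infty.
\end{align}
Let $Q:=[-\ell/2,\ell/2]^d$ and let $T$ be the torus obtained by identifying opposite faces. Integrals and norms are over $Q$ unless indicated otherwise. The substitution
\begin{align*}
u(x)=-m+2m\,w(m\eps x)
\end{align*}
is a homeomorphism between $X_\phi$ and $Y:=\{w\in H^1\cap L^4(T)\colon\int w=0\}$. Given $w$, we always write
\begin{align*}
q:=w(1-w)\qquad\text{and}\qquad \nu:=\int w^2.
\end{align*}
Since $1-u^2=2m^2(\eps+2q)$, we have $G(u)-G(\baru)=4m^4(q^2+\eps q)$. Therefore
\begin{align}\label{gap}
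E(u)-E(\baru)=m^{4-d}\eps^{-d+1}F(w),\qquad F(w):=\int \Big(2\eps|\nabla w|^2+\frac4\eps q^2+4q\Big).
\end{align}
The prefactor is $(1+o(1))\phi^{-d+1}$, so our task is to show that the barrier of $F$ tends to $C_\xi$.

\begin{prop}[Lower bound]\label{p:low}
Assume \eqref{lim} with $\xi\in(\xi_d,\infty]$, and let $\nu_*$ be as in \eqref{Cxi}. Uniformly over $w\in Y$ with $\nu\leq\nu_*$,
\begin{align}\label{low}
F(w)\geq\min\Big\{\frac{\nu}{\nu_*}\,C_\xi,\ (1-o(1))f_\xi(\nu)\Big\}.
\end{align}
Consequently $\delE\geq C_\xi\phi^{-d+1}+o(\phi^{-d+1})$.
\end{prop}

\begin{proof}
Suppose that \eqref{low} holds. For small $\phi$, the functional $F$ is then nonnegative on $\{\nu\leq\nu_*\}$. A path from $0$ to a point with $F<0$ must therefore meet $\{\nu=\nu_*\}$, where $F\geq(1-o(1))C_\xi$. By \eqref{gap}, this gives the bound on $\delE$. We now prove \eqref{low}.

\underline{Step 1} (volume terms). The constraint $\int w=0$ says that
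\begin{align}\label{key}
\int q=-\nu.
\end{align}
In particular $\int q_-\geq\nu$, and the Cauchy-Schwarz inequality gives
\begin{align}\label{cs}
\frac4\eps\int q_-^2\geq\frac{4\nu^2}{\eps\ell^d}=4b\nu^2.
\end{align}

\underline{Step 2} (surface term). The positive part of $q$ has not been used, and we pair it with the gradient. Let
\begin{align*}
h:=H(w),\qquad H(t):=6\int_0^t\big(s(1-s)\big)_+\,ds.
\end{align*}
Then $2\eps|\nabla w|^2+\frac4\eps q_+^2\geq4\sqrt2\,q_+|\nabla w|=c_0|\nabla h|$. Since $q^2=q_+^2+q_-^2$, we obtain from \eqref{key} and \eqref{cs} that
\begin{align}\label{main}
F(w)\geq c_0\int|\nabla h|-4\nu+4b\nu^2.
\end{align}
We also have the pointwise bounds
\begin{align}\label{h}
0\leq h\leq\min\{1,3w^2\}\qquad\text{and}\qquad |w-h|\leq|q|.
\end{align}
Indeed, for $0\leq w\leq1$ we have $h=3w^2-2w^3$ and $w-h=(1-2w)q$. For $w<0$ we have $h=0$ and $|q|\geq|w|$. For $w>1$ we have $h=1$ and $|q|\geq w-1$.

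\underline{Step 3} (isoperimetry). We use the following inequality, whose proof closes the section.

\begin{lemma}\label{l:sob}
Every $g\in W^{1,1}(T)$ satisfies
\begin{align*}
\int|\nabla g|\geq S_d\|g\|_{d/(d-1)}-\frac{2d}{\ell}\int|g|.
\end{align*}
\end{lemma}

We may assume $F(w)\leq C_\xi\nu/\nu_*$, since otherwise \eqref{low} is clear. By \eqref{h}, \eqref{key}, and the definition of $F$,
\begin{align}\label{close}
\|w-h\|_2^2\leq\int q^2\leq\frac\eps4\big(F(w)+4\nu\big),
\end{align}
and the right-hand side is at most $O(\eps)\,\nu$. The triangle inequality gives $\|h\|_2\geq(1-o(1))\sqrt\nu$. Because $0\leq h\leq1$ and $d/(d-1)\leq2$, it follows that
\begin{align*}
\int h^{d/(d-1)}\geq\int h^2\geq(1-o(1))\,\nu.
\end{align*}
Moreover $\int h\leq3\nu$ by \eqref{h}. We apply lemma \ref{l:sob} to $h$ in \eqref{main} and find
\begin{align*}
F(w)&\geq(1-o(1))\,c_0S_d\,\nu^{(d-1)/d}-\Big(4+\frac{6dc_0}{\ell}\Big)\nu+4b\nu^2\\
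&\geq f_\xi(\nu)-o(1)\,\nu^{(d-1)/d},
\end{align*}
where the second line uses \eqref{par} and $\nu\leq\nu_*$. Finally, $f_\xi(\nu)/\nu^{(d-1)/d}$ extends to a positive continuous function on $[0,\nu_*]$. The error is therefore $o(1)f_\xi(\nu)$, which proves \eqref{low}.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:sob}]
The Sobolev form of the Euclidean isoperimetric inequality \cite{FF,Mz} states that every $\psi\in BV(\R^d)$ has total variation at least $S_d\|\psi\|_{L^{d/(d-1)}(\R^d)}$. By density and Fatou's lemma, we may assume that $g$ is a smooth periodic function on $\R^d$. For $y\in Q$, the choice $\psi=g\chi_{y+Q}$ gives
\begin{align*}
S_d\|g\|_{d/(d-1)}\leq\int|\nabla g|+\int_{\partial(y+Q)}|g|\,d\mathcal H^{d-1}.
\end{align*}
Average over $y\in Q$. Each of the $2d$ faces contributes $\ell^{-1}\int|g|$.
\end{proof}

\section{Upper bound}\label{s:up}
In the new variables, the usual hyperbolic tangent profile is
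\begin{align*}
\theta(s):=\frac{1}{1+e^{-\sqrt2s}},\qquad\text{with}\qquad \theta'=\sqrt2\,\theta(1-\theta),\qquad \theta(1-\theta)\leq e^{-\sqrt2|s|}.
\end{align*}
For $k=1,2$ let $I_k:=\int_\R(\theta(1-\theta))^k\,ds$. Substituting $t=\theta(s)$ shows that
\begin{align}\label{I2}
8I_2=4\sqrt2\int_0^1t(1-t)\,dt=c_0.
\end{align}
For $r\in[-\infty,\infty)$ and $x\in Q$ we define
\begin{align*}
z_r(x):=\theta\Big(\frac{r-|x|}{\eps}\Big),\qquad w_r:=z_r-\ell^{-d}\int z_r,
\end{align*}
with $z_{-\infty}=w_{-\infty}=0$. The function $z_r$ is Lipschitz and takes equal values on opposite faces of $Q$, so $w_r\in Y$. Since $\theta$ and $\theta'$ are uniformly continuous and vanish at $-\infty$, the map $r\mapsto w_r$ is continuous from $[-\infty,\infty)$ to $Y$.

\begin{prop}[Upper bound]\label{p:up}
Assume \eqref{lim} and fix $R>0$. Uniformly in $r\leq R$,
\begin{align}\label{up}
F(w_r)\leq f_\xi(|B_r|)+o(1).
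\end{align}
Consequently, if $\xi\in(\xi_d,\infty]$, then $\A\neq\emptyset$ for small $\phi$ and $\delE\leq C_\xi\phi^{-d+1}+o(\phi^{-d+1})$.
\end{prop}

\subsection{A lemma for the construction}
The effect of subtracting the mean does not depend on the shape of the droplet.

\begin{lemma}\label{l:mean}
Assume \eqref{lim}. Let $z\colon Q\to[0,1]$ be Lipschitz with mean $a$, and set $\tau:=z(1-z)$ and $V:=|\{z>1/2\}|$. Suppose that
\begin{align*}
\eps|\nabla z|\leq\sqrt2\,\tau\ \text{ a.e.},\qquad \int\tau=O(\eps),\qquad V=O(1).
\end{align*}
Then $a=O(\eps)$ and
\begin{align*}
F(z-a)\leq\frac8\eps\int\tau^2-4V+4bV^2+O(\eps).
\end{align*}
The constants depend only on those in the hypotheses and on an upper bound for $b$.
\end{lemma}

\subsection{Proof of proposition \ref{p:up}}
\begin{proof}
Let $\tau_r:=z_r(1-z_r)$, so that $\eps|\nabla z_r|=\sqrt2\,\tau_r$ a.e. For small $\phi$ we have $B_R\subset Q$ and hence $\{z_r>1/2\}=B_r$. We enlarge $Q$ to $\R^d$ and use polar coordinates with $|x|=r-\eps s$. For $k=1,2$ this gives
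\begin{align*}
\frac1\eps\int\tau_r^k\leq\sigma_d\int_\R(r-\eps s)_+^{d-1}\big(\theta(1-\theta)\big)^k\,ds=I_k\,\sigma_d\,r_+^{d-1}+O(\eps).
\end{align*}
The error is uniform in $r\leq R$, because $|(r-\eps s)_+^{d-1}-r_+^{d-1}|\leq(d-1)\eps|s|(R+|s|)^{d-2}$ for $\eps\leq1$. The case $k=1$ shows that lemma \ref{l:mean} applies. The case $k=2$ and \eqref{I2} then yield
\begin{align*}
F(w_r)\leq c_0\sigma_dr_+^{d-1}-4|B_r|+4b|B_r|^2+O(\eps).
\end{align*}
Since $\sigma_dr_+^{d-1}=S_d|B_r|^{(d-1)/d}$ and $b\to\xi^{-(d+1)}$, this is \eqref{up}.

For $\xi>\xi_d$, choose $R$ with $|B_R|=\nu_1$. Then $F(w_R)<0$ for small $\phi$, and $F(w_r)\leq C_\xi+o(1)$ for all $r\leq R$ by \eqref{Cxi}. After reparameterizing $[-\infty,R]$ by $[0,1]$, we obtain from \eqref{gap} a path in $\A$ with the required bound.
\end{proof}

\subsection{Proof of the lemma}
\begin{proof}[Proof of lemma \ref{l:mean}]
We have
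\begin{align}\label{zchi}
|z-\chi_{\{z>1/2\}}|=\min\{z,1-z\}\leq2\tau.
\end{align}
Hence $a\ell^d=\int z=V+O(\eps)$ and $a=b\eps\int z=O(\eps)$. For $w=z-a$, the function
\begin{align*}
q=(\tau+2az)-a(1+a)
\end{align*}
is a difference of two nonnegative terms, and the first has integral $O(\eps)$. Therefore $\int q=-V+O(\eps)$ and
\begin{align*}
\int q^2&\leq\int(\tau+2az)^2+(1+a)^2a^2\ell^d\\
&\leq\int\tau^2+4a\int(\tau+az)+(1+a)^2\,b\eps\Big(\int z\Big)^2=\int\tau^2+b\eps V^2+O(\eps^2).
\end{align*}
Insert these two estimates and $2\eps|\nabla z|^2\leq4\tau^2/\eps$ into the definition of $F$.
\end{proof}

This completes the proof of theorem \ref{t:main}.

\section{$\Gamma$-convergence of the rescaled energy gap}\label{s:gamma}
Periodicity played no role in \eqref{gap}, \eqref{main}--\eqref{close}, or lemma \ref{l:mean}. We may therefore use them on the cube $Q$ without boundary conditions.

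\begin{proof}[Proof of theorem \ref{t:gamma}]
The functions $u$ with $\E_{\phi L}(u)<\infty$ correspond to the functions $w\in H^1\cap L^4(Q)$ of mean zero, extended by zero to $\R^d$, through
\begin{align*}
u(x)+1=\phi\,\chi_{\Omega_{\phi,L}}(x)+2m\,w(m\eps x/\phi).
\end{align*}
By \eqref{gap}, $\E_{\phi L}(u)=(1+o(1))F(w)$. We have $\phi^p|\Omega_{\phi,L}|=O(\phi^{p-1})$ and $m\eps/\phi\to1$, and dilations act continuously on $L^p(\R^d)$. Hence $u\to u_0$ in the $L^p$ distance if and only if $w\to w_0:=(u_0+1)/2$, and it suffices to study $F$.

\medskip
\emph{Step 1: Lower semicontinuity.}
Let $w\to w_0$ in $L^p(\R^d)$. We may pass to a subsequence that realizes $\liminf F(w)$ and assume that $F(w)$ is bounded above. Since $b$ has a positive limit, \eqref{main} shows that $\nu$ is bounded. By \eqref{close}, both $q$ and $w-h$ tend to zero in $L^2(\R^d)$. Thus $w_0=\chi_C$ for a set $C$ of finite measure.

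As $H$ is Lipschitz, $h\to\chi_C$ in $L^p(\R^d)$. By \eqref{h}, $h$ is bounded in $L^1\cap L^\infty(\R^d)$, so interpolation gives $h\to\chi_C$ in $L^2(\R^d)$. It follows that $\nu\to|C|$. Lower semicontinuity of the total variation on each fixed ball gives $\liminf\int_Q|\nabla h|\geq\Per(C)$. Now \eqref{main} yields $\liminf F(w)\geq\E_0^\xi(u_0)$.

\medskip
\emph{Step 2: Recovery sequence.}
We need only consider $w_0=\chi_C$ with $|C|+\Per(C)<\infty$. If $|C|=0$, take $w=0$. Otherwise there are bounded open sets $C_j$ with smooth boundary such that $|C_j\triangle C|\to0$ and $\Per(C_j)\to\Per(C)$; see \cite[theorem 13.8 and remark 13.12]{Ma}. Since the upper $\Gamma$-limit is lower semicontinuous, we may assume that $C$ itself is such a set.

Let $\rho$ be the signed distance to $\partial C$, positive in $C$. On $Q$, set $z:=\theta(\rho/\eps)$, and let $a$ and $\tau$ be as in lemma \ref{l:mean}. The area of $\{\rho=t\}$ is continuous on some interval $|t|\leq t_0$ and equals $\Per(C)$ at $t=0$. The integral of $\tau$ over $\{|\rho|>t_0\}$ is exponentially small in $1/\eps$. Hence the coarea formula gives
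\begin{align*}
\frac1\eps\int\tau^k\to I_k\Per(C)\qquad\text{for }k=1,2.
\end{align*}
Lemma \ref{l:mean} and \eqref{I2} show that $w:=(z-a)\chi_Q$ satisfies $\limsup F(w)\leq\E_0^\xi(u_0)$. Finally $w\to\chi_C$ in $L^p(\R^d)$, because $\int|z-\chi_C|^p\leq2\int\tau\to0$ by \eqref{zchi} and $a^p\ell^d=a^{p-1}\int z\to0$.
\end{proof}

\end{document}
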